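\documentclass[preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Finite-frequency transport and stability of a $3$-dimensional holographic effective theory with gauge-axion coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivities of the $3$-dimensional holographic theory with gauge-axion coupling $\cJ$ have been known only at zero frequency. We show that its perturbations at finite density decouple exactly at every frequency and momentum, even when $\cJ$ is an arbitrary function of the field invariants. The resistivity is a weighted sum of two impedances, of which only one depends on $\cJ$. The optical thermopower and open-circuit thermal conductivity are independent of $\cJ$ and determine each other algebraically. The optical resistivity obeys a sum rule that is independent of temperature and density, and the metal-insulator line follows in closed form. We also settle mode stability at finite density and momentum below the Landau scale, with metric fluctuations included. For constant $\cJ$, the perturbation equations of all the nonextremal black holes are hyperbolic exactly when $-1\le\cJ\le1$. In this range there is at most one growing mode at each such momentum, and it moves to infinite frequency with the Landau scale.
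\end{abstract}

\maketitle

\section{Introduction}

In one spatial dimension interactions destroy the electronic quasiparticle, and the response of a metal is carried by collective modes \cite{Schulz}. The frequency and momentum dependence of this response contains most of the dynamical information. It is also hard to obtain when the coupling is strong and momentum is not conserved.

The AdS/CFT correspondence \cite{Maldacena} turns this problem into one for classical fields outside a black hole. In AdS$_3$ the Maxwell field has a logarithmic mode, which makes the boundary theory run and introduces a Landau scale \cite{MarolfRoss,Jensen,FI}. The Maxwell field is also dual to a massless scalar, and on the charged BTZ black hole this scalar is linear in the spatial coordinate \cite{FI,Zhao}.

Momentum relaxation is most simply introduced by a linear axion \cite{AW}. In the minimally coupled model in higher dimensions, the homogeneous perturbations separate into two sectors \cite{AW,DG}. The gauge-axion coupling $\cJ$ was proposed in four bulk dimensions in \cite{GKL}. There the finite-density equations resisted decoupling \cite{BGKL}, and later work has treated variants of the coupling and computed optical conductivities numerically \cite{Liu,Novel,High}. The $3$-dimensional model is due to Li, Wang, Fu and Wu \cite{Li}. They obtained its DC conductivities, found a metal-insulator transition (MIT), and showed that a positive DC conductivity requires $-1\le\cJ\le1$. They left open both the AC conductivities and the quasinormal modes (QNMs) at finite density. DC transport on disordered charged AdS$_3$ horizons has since been studied in \cite{Disorder}.

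In this paper we address both open questions, for a coupling that may be any smooth function of the invariants. The axion and the dual photon have parallel gradients, so one linear combination of them vanishes on the background. The coupling acts only on this combination, which does not mix with the metric. From this we obtain the electric conductivity at all frequencies and momenta, Eq.~\eqref{Matt}, and the thermoelectric matrix at all frequencies, Eqs.~\eqref{Skappa} and \eqref{Kelvin}. We also prove the sum rule \eqref{sumrule} and the stability statement that closes section~\ref{sec:cond}. The DC results of \cite{Li} are the zero-frequency limit for constant $\cJ$. The scalar duality and the treatment of the logarithm are taken from \cite{Jensen,FI}.

Section~\ref{sec:frame} introduces the model and decouples its perturbations. Section~\ref{sec:cond} derives the conductivities and their properties, and section~\ref{sec:concl} concludes. The appendices contain the linearized Einstein equations and the proofs of the sum rule and of stability.

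\section{Holographic framework}\label{sec:frame}

We study the action
\begin{equation}\label{action}
I=\int d^3x\sqrt{-g}\left(R+2-X-\frac14F^2-\frac{\cJ}{4}\Tr[\cX F^2]\right),
\end{equation}
where $F=dA$, $F^2=F_{\mu\nu}F^{\mu\nu}$ and
\begin{equation}
\cX^\mu{}_\nu=\tfrac12\partial^\mu\phi\,\partial_\nu\phi,\qquad X=\Tr\cX,\qquad
\Tr[\cX F^2]=\cX^\mu{}_\nu F^\nu{}_\rho F^\rho{}_\mu .
\end{equation}
In \cite{Li} $\cJ$ is a constant. We let it be any smooth function of $X$, $F^2$ and $\Tr[\cX F^2]$. In three dimensions $\Tr[\cX^mF^{2n}]=X^{m-1}(-F^2/2)^{n-1}\Tr[\cX F^2]$, so all these couplings with $m,n\ge1$ are included.

The black hole of \cite{Li} is
\begin{gather}
ds^2=\frac{1}{u^2}\left(-f\,dt^2+\frac{du^2}{f}+dx^2\right),\qquad A_t=\rho\ln\frac{u_h}{u},\qquad \phi=kx,\\
f=1-\frac{u^2}{u_h^2}+\frac{\beta^2}{2}u^2\ln\frac{u}{u_h},\qquad \beta^2\equiv k^2+\rho^2 .
\end{gather}
The constant $\rho$, called $\mu$ in \cite{Li}, is the charge density. The temperature and entropy density are $T=(4-\beta^2u_h^2)/(8\pi u_h)$ and $s=4\pi/u_h$. We assume $T>0$ and $k\neq0$. We set $u_h=1$, so that $\beta<2$, and restore it in some final formulas.

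Near the boundary, $A_i=a_i+j_i\ln(ur_*)+\dots$ for $i=t,x$. Here $a_i$ is the source, $j^i$ is the current and $r_*$ is the Landau scale \cite{FI}. We write $\lambda=\ln(r_*u_h)$, so the chemical potential is $\rho\lambda$. Perturbations are proportional to $e^{\zeta t+iqx}$ with $\zeta=-i\omega$. We take $\re\zeta>0$ and reach real frequencies as a limit. By current conservation, the applied electric field and $J=j^x$ are related to the bulk field by
\begin{equation}\label{Edef}
E=\lim_{u\to0}\left[F_{xt}+\Big(\zeta+\frac{q^2}{\zeta}\Big)J\ln(ur_*)\right].
\end{equation}

We now dualize the gauge field. Write $F_{\mu\nu}=\epsilon_{\mu\nu\sigma}H^\sigma$, with the orientation fixed by $F_{xt}=\sqrt{-g}\,H^u$. Then $F^2=-2H^2$ and $\Tr[\cX F^2]=\frac12|d\phi\wedge H|^2$, where $|a\wedge b|^2=a^2b^2-(a\cdot b)^2$. We impose the Bianchi identity by adding $-H\cdot\partial\chi$ to the Lagrangian and treat $H$ as independent. In terms of $n=H-d\chi$,
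\begin{equation}\label{Ldual}
\mathcal L=R+2-\tfrac12(\partial\phi)^2-\tfrac12(\partial\chi)^2+\tfrac12n^2-\frac{\cJ}{8}\,|d\phi\wedge(d\chi+n)|^2 .
\end{equation}
The background has $n=0$ and $\chi=\rho x$. The boundary current is $J=-\partial_t\chi|_{u=0}$.

Next we rotate the scalars,
\begin{equation}
\Phi=\frac{k\phi+\rho\chi}{\beta},\qquad \Psi=\frac{k\chi-\rho\phi}{\beta}.
\end{equation}
This preserves the kinetic terms and gives $d\phi\wedge d\chi=d\Phi\wedge d\Psi$. The background is $\Phi=\beta x$, $\Psi=0$. The coupling is quadratic in $(d\Psi,n)$, so the black hole solves \eqref{action} for every function $\cJ$.

To first order, $d\phi\wedge(d\chi+n)=dx\wedge(\beta\,d\Psi+k\,n)$. Hence the quadratic action involves only the background value $\cJ(u)$ of the coupling, at $X=k^2u^2/2$, $F^2=-2\rho^2u^2$ and $\Tr[\cX F^2]=0$. With $a,b\in\{t,u\}$ and $c=\cJ(u)u^2/4$, the last two terms of \eqref{Ldual} become
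\begin{equation}
\tfrac12n^2-\tfrac{c}{2}\,g^{ab}(\beta\partial_a\Psi+kn_a)(\beta\partial_b\Psi+kn_b).
\end{equation}
The field $n$ is algebraic, with $n_x=0$ and $n_a=ck\beta\,\partial_a\Psi/(1-ck^2)$. Eliminating it gives, to second order,
\begin{gather}
\mathcal L=\Big[R+2-\tfrac12(\partial\Phi)^2\Big]-\tfrac12\Big[Z\,g^{ab}\partial_a\Psi\partial_b\Psi+u^2(\partial_x\Psi)^2\Big],\label{Lsplit}\\
Z(u)=\frac{1+\cJ(u)\rho^2u^2/4}{1-\cJ(u)k^2u^2/4},\qquad
H_a=\frac{\rho\,\partial_a\Phi+kZ\,\partial_a\Psi}{\beta}.\label{Zdef}
\end{gather}
The first bracket in \eqref{Lsplit} is Einstein gravity with one linear axion of slope $\beta$, and does not contain $\cJ$. The second describes a probe field on the fixed background. This decoupling holds for all $\omega$ and $q$. From now on we assume
\begin{equation}\label{hyp}
1+\tfrac14\cJ(u)\rho^2u^2>0,\qquad 1-\tfrac14\cJ(u)k^2u^2>0\qquad(0\le u\le u_h),
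\end{equation}
so that $Z$ is finite and positive. Appendix~\ref{app:bounds} shows that the equations are not hyperbolic where $Z<0$.

\section{Thermoelectric conductivities}\label{sec:cond}

We write the response to an electric field $E$ and a thermal drive $\xi=-\nabla T/T$ as
\begin{equation}\label{ohm}
E=\frac{J}{\sigma}-TS\,\xi,\qquad Q=TS\,J+T\kappa\,\xi .
\end{equation}
Here $Q$ is the heat current, $S$ is the thermopower and $\kappa$ is the thermal conductivity at zero electric current. The remaining coefficients are $\alpha=\bar\alpha=S\sigma$ and $\bar\kappa=\kappa+TS^2\sigma$.

Introduce $r=1/u$, $y=\int_0^udu/f$ and the ingoing time $v=t-y$, together with
\begin{equation}
\Delta=r^2f=r^2-1-\frac{\beta^2}{2}\ln r,\qquad M=\frac{r\Delta'}{2}-\Delta=2\pi T+\frac{\beta^2}{2}\ln r .
\end{equation}
Primes and dots denote $\partial_r$ and $\partial_v$ in the coordinates $(v,r)$. The derivative $\partial_y$ is taken at fixed $t$, so $\partial_y=-(\Delta\partial_r+\partial_v)$. In Bondi gauge the perturbed fields are
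\begin{equation}\label{bondi}
ds^2=-(\Delta+\partial_xb)\,dv^2+2\,dv\,dr+r^2(dx-U\,dv)^2,\qquad \Phi=\beta x+\varphi .
\end{equation}
With $\Pi=r^3U'$, the linearized Einstein equations (Appendix~\ref{app:einstein}) are
\begin{align}
&\Pi'=-\beta r\varphi',\label{E1}\\
&b'=-2U-\Pi/r^2-\beta\varphi/r,\label{E2}\\
&(\zeta r+q^2)\,b+2(\zeta r^2-Mr)\,U+\Delta\Pi/r=0.\label{E3}
\end{align}
The first two are solved by $b=w'$, $U=-w''+w'/r-w/r^2$ and $\varphi=r^2w'''/\beta$. Then \eqref{E3} is a single equation for $w$. Up to normalization, it has exactly one solution that is regular at the horizon and has $U(\infty)=0$, which keeps the boundary metric flat.

Define the radial momenta
\begin{equation}
P_\Phi=r(\dot\varphi+\beta U+\Delta\varphi'),\qquad P_\Psi=Zr(\dot\Psi+\Delta\Psi').
\end{equation}
Applying $r\partial_r-1$ to \eqref{E3}, and then differentiating once more with $b''=\beta\varphi/r^2$, gives
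\begin{equation}\label{E4}
\dot\Pi=\beta P_\Phi-q^2(rb'-b),\qquad P_\Phi'=-r\dot\varphi'+q^2\varphi/r .
\end{equation}
The probe field obeys $P_\Psi'=-Zr\dot\Psi'+q^2\Psi/r$, or equivalently
\begin{equation}\label{Psieq}
\partial_y\Big(\frac Zu\,\partial_y\Psi\Big)=\frac{\zeta^2Z+q^2f}{u}\,\Psi .
\end{equation}
The regular solutions define two impedances,
\begin{equation}\label{zdef}
z_\Phi=\lim_{r\to\infty}\left[\frac{P_\Phi}{\zeta\varphi}-\Big(\zeta+\frac{q^2}{\zeta}\Big)\ln r\right],\qquad
z_\Psi=\lim_{r\to\infty}\left[\frac{P_\Psi}{\zeta\Psi}-\Big(\zeta+\frac{q^2}{\zeta}\Big)\ln r\right].
\end{equation}
Both are holomorphic for $\re\zeta>0$, as shown in Appendix~\ref{app:bounds}.

We first set $\xi=0$. The axion source is not perturbed. Therefore, if $\chi_0=-J/\zeta$ is the boundary value of $\delta\chi$, the boundary values of $\varphi$ and $\Psi$ are $\rho\chi_0/\beta$ and $k\chi_0/\beta$. Equation \eqref{Zdef} gives
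\begin{equation}\label{Fxt}
F_{xt}=-rH^r=-\frac{\rho P_\Phi+kP_\Psi}{\beta}.
\end{equation}
Substituting in \eqref{Edef}, we obtain
\begin{equation}\label{Matt}
\boxed{\ \frac{1}{\sigma(\omega,q)}=\frac{\rho^2\,z_\Phi(\omega,q)+k^2\,z_\Psi(\omega,q)}{k^2+\rho^2}+\Big(\zeta+\frac{q^2}{\zeta}\Big)\lambda\ }
\end{equation}
The two sectors add in series, so this is an exact Matthiessen rule. The coupling enters only through $z_\Psi$, and the Landau scale only through the last term.

We now turn on the thermal drive at $q=0$. Let $D=\dot\varphi+\beta U$. Equations \eqref{E1} and \eqref{E4} give $\zeta\Pi=\beta P_\Phi$ and $\beta D=-u\,\partial_y\Pi$, and hence
\begin{equation}\label{Pieq}
\partial_y(u\,\partial_y\Pi)=u(\zeta^2+\beta^2f)\,\Pi,\qquad
z_\Phi=\zeta\lim_{u\to0}\left[\ln u-\frac{\Pi}{u\,\partial_y\Pi}\right].
\end{equation}
These equations also hold when $U(\infty)\ne0$. Thus $P_\Phi=D_0(z_\Phi-\zeta\ln u)+o(1)$, where $D_0$ is the boundary value of $D$.

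In the gauge $\delta g_{ux}=0$, write $\delta g_{tx}=h/u^2$. Then $\partial_uh=u\Pi$ and $h(0)=-U(\infty)$. We use the sources and the heat current of \cite{DonosG}, extended to finite frequency:
\begin{equation}
h(0)=-\frac{\xi}{\zeta},\qquad
\delta A_x\simeq\frac{\xi A_t-E}{\zeta}+J\ln(ur_*),\qquad
Q=\lim_{u\to0}\left[-\frac{f^2}{u}\,\partial_u\frac hf-A_tJ\right].
\end{equation}
The boundary data are now $\beta D_0=-\rho J+\beta^2\xi/\zeta$ and $\zeta\Psi|_{u=0}=-kJ/\beta$. We insert them in \eqref{Fxt}, with $F_{xt}=-\zeta\,\delta A_x$, and in $Q$, with $\partial_uf/u=-sT+\beta^2\ln u$. All terms in $\ln u$ cancel, and we find
\begin{equation}
E=\frac J\sigma-\frac{\rho z_\Phi}{\zeta}\,\xi,\qquad
Q=\frac{\rho z_\Phi}{\zeta}\,J+\Big(sT-\frac{\beta^2z_\Phi}{\zeta}\Big)\frac{\xi}{\zeta},
\end{equation}
with $\sigma$ given by \eqref{Matt}. Onsager reciprocity holds, and comparison with \eqref{ohm} gives
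\begin{equation}\label{Skappa}
S(\omega)=\frac{\rho\,z_\Phi}{T\zeta},\qquad \kappa(\omega)=\frac{s}{\zeta}-\frac{\beta^2z_\Phi}{T\zeta^2}.
\end{equation}
At every frequency, $S$ and $\kappa$ are therefore independent of the gauge-axion coupling and of $r_*$. Moreover, $\kappa$ depends on $k$ and $\rho$ only through $k^2+\rho^2$. Eliminating $z_\Phi$ leaves the exact relation
\begin{equation}\label{Kelvin}
\boxed{\ S(\omega)=\frac{\rho}{k^2+\rho^2}\,\big[s+i\omega\,\kappa(\omega)\big]\ }
\end{equation}

Let us take the DC limit. For $T>0$, an ingoing solution is $e^{-\zeta y}$ times a function that is regular at the horizon and analytic near $\zeta=0$. For $\Psi$ this function is $1+O(\zeta)$. Integrating \eqref{Psieq} gives $P_\Psi=\zeta^2\int_y^\infty(Z/u)\Psi\,dy=\zeta Z(1)+O(\zeta^2)$, so $z_\Psi(0)=Z(1)$.

For $\Pi$, the static solution is $\Pi_s=-\partial_uf/u$. It satisfies $u\,\partial_y\Pi_s=-\beta^2f$ and equals $sT$ at the horizon. Normalize $\Pi$ by $u\,\partial_y\Pi\to-\beta^2$ at the boundary. The Wronskian $u(\Pi_s\partial_y\Pi-\Pi\,\partial_y\Pi_s)$ has derivative $\zeta^2u\Pi_s\Pi$. It vanishes at the horizon and equals $-\beta^2\zeta T\kappa$ at the boundary. Hence
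\begin{equation}
T\kappa=\frac{\zeta}{\beta^2}\int_0^\infty u\,\Pi_s\Pi\,dy\ \longrightarrow\ \frac{(sT)^2}{\beta^2}\qquad(\zeta\to0).
\end{equation}
In particular $z_\Phi=O(\zeta)$. Restoring $u_h$, the DC values for an arbitrary coupling function are
\begin{equation}\label{DC}
\sigma=\frac{\beta^2u_h}{k^2Z(u_h)},\qquad S=\frac{s\rho}{\beta^2},\qquad \kappa=\frac{16\pi^2T}{\beta^2u_h}.
\end{equation}
For constant $\cJ$ these reproduce the coefficients $\sigma$, $\alpha$, $\bar\kappa$ and $\kappa$ of \cite{Li}. The Lorenz ratio is $\kappa/(T\sigma)=16\pi^2k^2Z(u_h)/(\beta^4u_h^2)$. It tends to zero with $k$ at fixed $\rho\neq0$, so no choice of the coupling function restores the Wiedemann-Franz law.

As in \cite{Li}, we call a state insulating when $\partial_T\sigma>0$. Since $T$ decreases with $u_h$, this happens exactly when $d\ln Z/d\ln u>1$ at the horizon. For constant $\cJ$ the condition reads
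\begin{equation}
\frac{\cJ u_h^2}{4}(3k^2+\rho^2)+\frac{\cJ^2u_h^4}{16}k^2\rho^2>1 .
\end{equation}
As $T\to0$ we have $u_h^2\to4/\beta^2$, and the critical line becomes
\begin{equation}
\cJ_c=\frac{2}{1+2p+\sqrt{1+8p}},\qquad p=\frac{k^2}{k^2+\rho^2}.
\end{equation}
It falls monotonically from $1$ to $1/3$. For $1/3<\cJ<1$ there is thus exactly one transition as $k/\rho$ grows, and for $-1\le\cJ\le1/3$ there is none.

The optical resistivity obeys a sum rule. Let $\sigma_0$ be the conductivity of the theory with $\cJ=0$ at the same $T$, $k$ and $\rho$. We prove in Appendix~\ref{app:sum} that, at $q=0$,
\begin{equation}\label{sumrule}
\boxed{\ \lim_{\Omega\to\infty}\int_0^\Omega d\omega\,\re\left[\frac{1}{\sigma(\omega)}-\frac{1}{\sigma_0(\omega)}\right]=\frac{\pi}{8}\,\cJ(0)\,k^2\ }
\end{equation}
where $\cJ(0)$ is the coupling at vanishing fields. The right-hand side is independent of $T$, $\rho$ and $r_*$, and of all higher-order couplings. In particular, if the MIT is crossed by changing the temperature or the density, the weight added by the coupling is only redistributed in frequency.

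Finally we turn to stability. By a growing mode we mean a solution with $\re\zeta>0$ that is regular on the future horizon, is not pure gauge, and leaves the boundary metric and the axion source unchanged. Assume \eqref{hyp} and let $Z_0=\min Z\in(0,1]$. Appendix~\ref{app:bounds} proves the following.
\begin{enumerate}
\item[(a)] If the boundary current is held fixed, there is no growing mode at any real $q$.
\item[(b)] If the gauge source is held fixed, $E=0$, and
\begin{equation}\label{window}
\frac{1}{u_h}+\frac{|q|}{\sqrt{Z_0}}\le\frac{r_*}{e},
\end{equation}
then there is at most one growing mode with momentum $q$. Its $\zeta$ is real. At fixed $T,k,\rho,q$, it exceeds any given value once $r_*$ is large enough.
\end{enumerate}
One exceptional mode has to be allowed in (b), because empty AdS$_3$ already has a tachyonic ghost at the Landau scale \cite{AM,FI}. An analogous mode in AdS$_5$ is studied in \cite{IM}. At $q=0$, \eqref{window} is saturated at $r_*u_h=e$. This is also where the compressibility of the extremal charged BTZ black hole changes sign \cite{FI}.

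\section{Conclusion and discussion}\label{sec:concl}

We have reduced the linear response of the $3$-dimensional gauge-axion theory to two independent radial problems. One is gravity with a single linear axion, and the other is a probe scalar that carries the whole dependence on the coupling. This explains why the DC value of $\kappa$ in \cite{Li} is independent of $\cJ$, and shows that the same is true of $\kappa$ and $S$ at all frequencies. It also yields the Matthiessen rule \eqref{Matt}, the relation \eqref{Kelvin} and the sum rule \eqref{sumrule}.

For constant coupling, the range $-1\le\cJ\le1$ was inferred in \cite{Li} from the sign of the DC conductivity. We have shown that it is the exact range in which all the nonextremal black holes have hyperbolic perturbation equations and are mode stable below the Landau scale.

The results have some limits. The two impedances are determined by explicit ordinary differential equations, which we have not solved in closed form. The thermal coefficients were derived at $q=0$. The stability statement concerns exponentially growing linear modes at $T>0$. Couplings such as $XF^2$, which change the background, are not covered. It would be interesting to extend the analysis to these couplings and to Q-lattices, where an insulator with vanishing zero-temperature conductivity may appear.

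\appendix

\section{Linearized Einstein equations}\label{app:einstein}

The first sector of \eqref{Lsplit} obeys $R_{\mu\nu}=-2g_{\mu\nu}+\frac12\partial_\mu\Phi\partial_\nu\Phi$. The gauge $\delta g_{rr}=\delta g_{rx}=\delta g_{xx}=0$ is reached by radial integrations from the boundary. The $rr$ equation then reads $\partial_r\delta g_{vr}=0$. The boundary condition sets $\delta g_{vr}=0$, which gives \eqref{bondi}.

Foliate the spacetime by surfaces of constant $x$. The lapse is $r$, the shift is $N_v=-r^2U$, and the induced metric is $\gamma=-N\,dv^2+2\,dv\,dr$ with $N=\Delta+\partial_xb$. The extrinsic curvature is of first order:
\begin{gather}
K_{ab}=\tfrac12K\gamma_{ab}+\Sigma\,\partial_av\,\partial_bv,\qquad K=2U+rU',\\
2r\Sigma=q^2b+2r^2\dot U-2MrU+\Delta r^2U'.
\end{gather}
We also have $\nabla_a\nabla_br=\frac12N'\gamma_{ab}+\frac12\dot N\,\partial_av\,\partial_bv$. With $\perp$ denoting the unit normal, the Gauss-Codazzi equations give, to first order,
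\begin{gather}
R_{\perp\perp}=-\frac{\partial_xK+N'}{r},\qquad
R_{\perp a}=-\tfrac12\partial_aK+\Sigma'\,\partial_av,\\
R_{ab}=-\tfrac12N''\gamma_{ab}-\frac{\partial_xK_{ab}+\nabla_a\nabla_br}{r}.
\end{gather}
The $\perp r$ equation is \eqref{E1} and the $\perp\perp$ equation is \eqref{E2}. The traceless $ab$ equation is $\dot b+2\Sigma=0$, which is \eqref{E3}. The $\perp v$ equation is then the time derivative of \eqref{E2}. The trace of the $ab$ equation is $(rb')'=-K$, which follows from \eqref{E1} and \eqref{E2}.

At $q=0$ the perturbation of $N$ vanishes, and we define $b$ by \eqref{E3}. Then \eqref{E2} is equivalent to the $\perp v$ equation, so the same system applies.

At $r=1$ the equation for $w$ has a regular singular point with exponents $0$, $1$ and $3-\zeta/(2\pi T)$. For $\re\zeta>0$, all Taylor coefficients of a regular solution are therefore fixed by the first three. These obey one nontrivial condition, namely \eqref{E3} at $r=1$. So the regular solutions form a two-dimensional space. One of them is pure gauge:
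\begin{equation}
\varphi=\beta\Big(\zeta-\frac{q^2}{r}\Big),\qquad
U=-\zeta^2-\frac{q^2(\Delta-q^2)}{r^2},\qquad
b=q^2\Delta'+2\zeta(\zeta r-q^2-M).
\end{equation}
It has $U(\infty)=-(\zeta^2+q^2)\neq0$. Hence exactly one regular solution, up to normalization, has $U(\infty)=0$.

At large $r$ the three solutions for $w$ behave as $r^2$, $r\ln r$ and $r$. The condition $U(\infty)=0$ removes the first and leaves
\begin{gather}
\varphi=\varphi_0\Big(1+\frac\zeta r\Big)+O\Big(\frac{\ln r}{r^2}\Big),\qquad \Pi=O(\ln r),\qquad U=O\Big(\frac{\ln r}{r^2}\Big),\label{asym}\\
P_\Phi=(\zeta^2+q^2)\,\varphi_0\ln r+\text{const}+o(1).
\end{gather}
The fields $\Psi$ and $P_\Psi$ have expansions of the same form as $\varphi$ and $P_\Phi$.

\section{Proof of the sum rule}\label{app:sum}

We use a contour argument, as is usual for holographic sum rules \cite{GHK}. Set $q=0$ and $\varepsilon=\cJ(0)\beta^2/4$, and let $\delta z$ be the change of $z_\Psi$ caused by the coupling. By \eqref{Matt}, we must show that $\int_0^\infty\re\delta z\,d\omega=\pi\varepsilon/2$.

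Normalize $\Psi$ to $1$ at the boundary and put $g=(Z/u)^{1/2}\Psi$. Equation \eqref{Psieq} becomes
\begin{equation}
\partial_y^2g=(\zeta^2+V)\,g,\qquad V=(Z/u)^{-1/2}\,\partial_y^2(Z/u)^{1/2}.
\end{equation}
Let $g_0$ and $V_0$ denote the same objects for $Z=1$. Then
\begin{equation}
\delta V\equiv V-V_0=\frac{\partial_y^2\sqrt Z-(\partial_y\ln u)\,\partial_y\sqrt Z}{\sqrt Z}.
\end{equation}
Near the boundary, $u=y+O(y^3\ln y)$ and $\sqrt Z=1+\varepsilon y^2/2+O(y^4\ln y)$. The constant terms cancel, so $\delta V=O(y^2\ln y)$ and $\partial_y\delta V=O(y\ln y)$. Both decay exponentially as $y\to\infty$.

The Wronskian $g_0\partial_yg-g\,\partial_yg_0$ has derivative $\delta V\,gg_0$. It vanishes at the horizon and tends to $\varepsilon-\zeta\,\delta z$ at the boundary. Therefore
\begin{equation}\label{dz}
\zeta\,\delta z=\varepsilon+\int_0^\infty\delta V\,g\,g_0\,dy .
\end{equation}

Compare $g$ with $G=\zeta\sqrt y\,K_1(\zeta y)$, the solution for the potential $3/(4y^2)$. The difference $V-3/(4y^2)$ is integrable on $(0,\infty)$. The Volterra equation for $g/G$ has the kernel $G(y')^2\int_y^{y'}G^{-2}\,dy''$ with $y'\ge y$. By the standard bounds on $I_1$ and $K_1$, this kernel is $O(1/|\zeta|)$ uniformly for $\re\zeta\ge0$. Thus $g=G\,[1+O(1/|\zeta|)]$ uniformly in $y$ for large $|\zeta|$, and the same holds for $g_0$.

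For $|\zeta|\ge1$ we have $|G|^2\le C|\zeta|(1+1/y)e^{-2y\re\zeta}$. In addition, $G^2=\partial_y\mathcal G$ with
\begin{equation}
\mathcal G=\tfrac12(\zeta y)^2\,(K_1^2-K_0K_2)(\zeta y),\qquad |\mathcal G|\le C(1+1/y)\,e^{-2y\re\zeta}.
\end{equation}
Integrating the $G^2$ term in \eqref{dz} by parts gives, for large $|\zeta|$,
\begin{equation}
|\zeta\,\delta z-\varepsilon|\le C\int_0^\infty\big(|\delta V|+|\partial_y\delta V|\big)\Big(1+\frac1y\Big)e^{-2y\re\zeta}\,dy .
\end{equation}
The right-hand side is bounded for $\re\zeta\ge0$ and tends to zero along every ray with $|\arg\zeta|<\pi/2$.

The function $\delta z$ is holomorphic for $\re\zeta>0$ and continuous up to the imaginary axis. Indeed, for real $\omega\ne0$ the conserved flux $\im(\bar\Psi P_\Psi)$ is nonzero at the horizon, so $\Psi$ cannot vanish at the boundary. The point $\omega=0$ was treated in section~\ref{sec:cond}. Cauchy's theorem and dominated convergence now give
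\begin{equation}
2\int_0^\Omega\re\delta z\,d\omega=\int_{-\pi/2}^{\pi/2}(\zeta\,\delta z)\big|_{\zeta=\Omega e^{i\theta}}\,d\theta\ \longrightarrow\ \pi\varepsilon ,
\end{equation}
which proves \eqref{sumrule}.

\section{Bounds on the coupling}\label{app:bounds}

\subsection{Hyperbolicity}

The characteristics of \eqref{Psieq} are $\omega^2=p_y^2+fq^2/Z$, where $p_y$ is the radial wave number. Where $Z<0$ there are imaginary frequencies of order $|q|$, and the equation is not hyperbolic. For constant $\cJ$, condition \eqref{hyp} reads
\begin{equation}
-\frac{4}{\rho^2u_h^2}<\cJ<\frac{4}{k^2u_h^2}.
\end{equation}
If $\cJ$ lies outside the closure of this interval, then $Z<0$ near the horizon. The nonextremal black holes fill the disc $(k^2+\rho^2)u_h^2<4$. Hence \eqref{hyp} holds for all of them if $-1\le\cJ\le1$, while for $|\cJ|>1$ some of them lose hyperbolicity. Requiring in addition that $\Psi$ propagate within the bulk light cone means $Z\ge1$, which leaves $0\le\cJ\le1$.

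\subsection{An energy identity}

We construct a positive energy with a horizon term, in the spirit of the canonical energy of \cite{HW}. The equations have real coefficients and depend on $q$ only through $q^2$. We may therefore take $\varphi,U,b,\Psi$ to be real functions of $(v,r)$ that are finite sums of regular modes with $\re\zeta>0$ and $U(\infty)=0$. From \eqref{E1}, \eqref{E4} and the equation for $P_\Psi$,
\begin{gather}
\partial_v\mathfrak e=\partial_r\big(\dot\varphi P_\Phi+U\dot\Pi+\dot\Psi P_\Psi\big),\\
2\mathfrak e=r\Delta(\varphi'^2+Z\Psi'^2)+\frac{q^2}{r}(\varphi^2+\Psi^2)+\frac{\Pi^2}{r^3}.
\end{gather}

Consider the flux at $r=1$, where $\Delta=0$ and $M=1-\beta^2/4$. Define $\eta(v)$ by $U=-\dot\eta-q^2\eta$ at $r=1$, which is possible because $\zeta+q^2\ne0$. Then \eqref{E3} gives $b=2(\dot\eta-M\eta)$ there. With $Y=\Pi+\beta r\varphi$, Eqs.~\eqref{E2} and \eqref{E4} give
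\begin{equation}
\dot\Pi=\beta\dot\varphi+\beta^2U+q^2Y-2q^2(q^2+M)\eta\qquad(r=1).
\end{equation}
We write $U\dot\Pi=-\dot\eta\,\dot\Pi-q^2\eta\,\dot\Pi$ and substitute this expression in the first term. The result is
\begin{equation}
\big(\dot\varphi P_\Phi+U\dot\Pi\big)_{r=1}=(\dot\varphi-\beta\dot\eta)^2+\dot{\mathcal B},\qquad
\mathcal B=-q^2\eta\,Y(1)+q^2\Big(1+\frac{\beta^2}{4}+q^2\Big)\eta^2 .
\end{equation}
Hence the energy $\mathcal E_R=\int_1^R\mathfrak e\,dr+\mathcal B$ satisfies
\begin{equation}\label{balance}
\dot{\mathcal E}_R=\big(\dot\varphi P_\Phi+U\dot\Pi+\dot\Psi P_\Psi\big)_{r=R}-\big[(\dot\varphi-\beta\dot\eta)^2+Z\dot\Psi^2\big]_{r=1}.
\end{equation}

By \eqref{E1} we have $Y'=\beta\varphi$, and so $Y(1)=\int_1^\infty(\beta\varphi/r^2+2\Pi/r^3)\,dr$. This turns the energy into a sum of squares. As $R\to\infty$,
\begin{multline}\label{squares}
2\mathcal E_R=\int_1^R\left\{r\Delta(\varphi'^2+Z\Psi'^2)+\frac{q^2}{r}\Big[\Big(\varphi-\frac{\beta\eta}{r}\Big)^2+\Psi^2\Big]+\frac{(\Pi-2q^2\eta)^2}{r^3}\right\}dr\\
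+2q^2\eta^2+o(1).
\end{multline}

We also need a lower bound in terms of the boundary values. Since $\beta<2$, we have $r\Delta\ge(r-1)^3$. Using $2\beta\eta\varphi\le\varphi^2+\beta^2\eta^2$ and again $\beta<2$,
\begin{equation}
\int_1^R\frac{(\varphi-\beta\eta/r)^2}{r}\,dr+2\eta^2\ge\int_1^R\frac{r-1}{r^2}\,\varphi^2\,dr .
\end{equation}
Let $r_0=1+|q|/\sqrt{Z_0}$. We claim that, for $R>r_0$ and any function $\psi$,
\begin{equation}\label{hardy}
\int_1^R\left[Z_0(r-1)^3\psi'^2+q^2\,\frac{r-1}{r^2}\,\psi^2\right]dr\ge q^2\psi(R)^2\Big(\ln\frac{R}{r_0}-1\Big).
\end{equation}
To see this, put $m^2=\int_1^R(r-1)^3\psi'^2dr$. The Cauchy-Schwarz inequality gives $|\psi(r)-\psi(R)|\le m/[\sqrt2\,(r-1)]$, so $\psi^2\ge\psi(R)^2-\sqrt2\,m|\psi(R)|/(r-1)$. Using this on $[r_0,R]$, the left-hand side of \eqref{hardy} is at least
\begin{equation}
Z_0m^2-\frac{\sqrt2\,q^2m|\psi(R)|}{r_0}+q^2\psi(R)^2\Big(\ln\frac{R}{r_0}-\frac1{r_0}\Big).
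\end{equation}
The minimum over $m$ is $q^2\psi(R)^2\,[\ln(R/r_0)-\frac12(1+r_0^{-2})]$, which proves \eqref{hardy}.

Apply \eqref{hardy} to $\varphi$ and to $\Psi$. Their boundary values satisfy $\varphi_0^2+\Psi_0^2=\chi_0^2$, so
\begin{equation}\label{lower}
2\mathcal E_R\ge q^2\chi_0^2\Big(\ln\frac{R}{r_0}-1\Big)+o(1).
\end{equation}

\subsection{QNMs at finite charge density}

Suppose first that $\varphi_0=\Psi_0=0$. By \eqref{asym} the flux at infinity vanishes. The energy is then nonnegative, nonincreasing and zero at $v=-\infty$, so it vanishes identically. Equation \eqref{squares} forces $\varphi=\Psi=\Pi=0$, and then $U=b=0$. Applied to the real and imaginary parts of a mode, this proves (a). It also shows that the boundary values in \eqref{zdef} never vanish, so $z_\Phi$ and $z_\Psi$ are holomorphic for $\re\zeta>0$.

By (a), the growing modes with $E=0$ are the zeros of $\nu(\zeta)=1/(\zeta\sigma)$ in $\re\zeta>0$. This function is real for real $\zeta$. By \eqref{Fxt}, the flux at $r=R$ in \eqref{balance} is $JF_{xt}+o(1)$. Integrating \eqref{balance} over $v<0$ and using \eqref{Edef}, we get
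\begin{equation}\label{work}
\int_{-\infty}^0EJ\,dv=\lim_{R\to\infty}\Big[\mathcal E_R-\tfrac12(\dot\chi_0^2+q^2\chi_0^2)\ln\frac{R}{r_*}\Big]_{v=0}+\mathcal D .
\end{equation}
Here $\mathcal D\ge0$ is the time integral of the horizon term in \eqref{balance}.

Take a non-real $\zeta$ and drive the system with $\chi_0(v)=\im(e^{\zeta v}/\zeta)$, for which $\dot\chi_0(0)=0$. Then $\mathcal D>0$, because $k\neq0$ and the ingoing solution for $\Psi$ is nonzero at the horizon. The left-hand side of \eqref{work} is an elementary integral, and \eqref{lower} bounds the right-hand side:
\begin{equation}
-\frac{\im\zeta}{4\re\zeta}\,\im\nu(\zeta)\ \ge\ \tfrac12q^2\chi_0(0)^2\Big(\ln\frac{r_*}{r_0}-1\Big)+\mathcal D .
\end{equation}
Under condition \eqref{window} the right-hand side is positive, so $\im\nu$ and $\im\zeta$ have opposite signs.

It follows that $\nu$ has no non-real zero. Letting $\im\zeta\to0$ shows that $d\nu/d\zeta\le0$ on the positive axis. Since $\nu$ is analytic and not constant, it is strictly decreasing there and has at most one zero.

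Finally, by \eqref{Matt}, $\nu$ depends on $r_*$ only through the term $(1+q^2/\zeta^2)\lambda$. For any fixed $\zeta_1>0$ we thus have $\nu(\zeta_1)>0$ once $r_*$ is large enough. By monotonicity there is then no zero in $(0,\zeta_1]$. This completes the proof of (b).

\end{document}
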